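\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[body={16.5cm,23cm},centering]{geometry}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theor]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\V}{\hat{\mathcal V}}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Xc}{\mathcal X}
\newcommand{\gf}{\mathfrak g}
\newcommand{\ef}{\mathfrak e}
\newcommand{\cf}{\mathfrak c}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\jp}[1]{\langle #1\rangle}

\title[Lenard-Balescu thermalization without added diffusion]{Lenard-Balescu thermalization from a truncated hierarchy:\\ physical dimension, no added diffusion}
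\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duerinckx and Le Bihan derived a linear Fokker-Planck equation, on the timescale $t\sim N$, from a model of the BBGKY hierarchy for a tagged particle, truncated at an order $m_0$. For $m_0\ge3$ their theorem requires a dimension $d\ge28m_0+70$ and an artificial velocity diffusion of strength $\kappa/N$ with $\kappa$ large. We remove both assumptions. For every $m_0$, convergence holds in all dimensions $d\ge3$ and for all $\kappa\ge0$, including the reversible case $\kappa=0$. For $\kappa>0$ it holds in all dimensions $d\ge2$, with error $N^{-\min\{1,(d-1)/3\}+o(1)}$, and this exponent is optimal for $d\ge4$. The proof combines a WKB ansatz indexed by trees, a dispersive estimate for recollisions, and a non-trapping property that settles the borderline dimension three.
\end{abstract}

\maketitle
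\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{General overview}
A tagged particle in mean-field interaction with $N$ particles at equilibrium feels a fluctuating force of size $N^{-1/2}$. According to Lenard-Balescu theory, its velocity should then diffuse on the timescale $t\sim N$. Starting from Newton's equations, Duerinckx and Saint-Raymond~\cite{DSR} justified this prediction on much shorter times.

To reach $t\sim N$, Duerinckx and Le Bihan~\cite{DLB} introduced a simplified BBGKY hierarchy. It is posed on the whole space, ignores screening, has an exact adjointness structure, and retains correlations with at most $m_0$ background particles. In addition, every velocity is subject to a diffusion of strength $\kappa/N$. They prove convergence to a Fokker-Planck equation with error $O(N^{-1/12})$. For $m_0\ge2$, this requires two conditions:
\begin{enumerate}[---]
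\item $\kappa$ is large, which provides hypoelliptic resolvent estimates;
\item $d\ge8$ if $m_0=2$ and $d\ge28m_0+70$ if $m_0\ge3$, which leaves room for contour deformations.
\end{enumerate}
The second condition excludes physical space. The first adds a term of the same order as the effect to be derived, and makes the model irreversible from the start. We show that neither is needed.

\subsection{The simplified hierarchy}
Let $d\ge2$, $\beta>0$, and $M(v)=(\frac\beta{2\pi})^{d/2}e^{-\beta|v|^2/2}$. Let the potential $\mathcal V\in C_c^\infty(\R^d)$ be real, nonzero and radial; radial symmetry underlies the Landau form of the limit in~\cite{DLB}. Set $d^*k=(2\pi)^{-d}dk$.

Let $\Kc_m$ be the $L^2$ space of functions of momenta $k=(k_0,\ldots,k_m)$ with $\sum_jk_j=0$ and of velocities $v=(v_0,\ldots,v_m)$, for the measure $d^*k_1\ldots d^*k_m\,dv$. Let $\Hc_m\subset\Kc_m$ consist of the functions that are symmetric in the particles $1,\ldots,m$, and let $\Hc=\bigoplus_{m=0}^{m_0}\Hc_m$. We write
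\[X_j:=i\nabla_{v_j},\qquad |X|^2:=-\sum_j\triangle_{v_j},\qquad L:=\sum_jk_j\cdot v_j.\]
For $1\le l\le m$ and $0\le j\le m$ with $j\ne l$, the creation of particle $l$ by particle $j$ is the operator from $\Kc_{m-1}$ to $\Kc_m$ given by
\[E_{j,l}f:=\sqrt M(v_l)\,\V(k_l)\,k_l\cdot X_jf,\]
where $f$ is evaluated with particle $l$ deleted and $k_j$ replaced by $k_j+k_l$. Its adjoint $E_{j,l}^*$ describes the annihilation of $l$ by $j$. With $\Ec_m:=m^{-1/2}\sum_{j,l}E_{j,l}$, the hierarchy reads, in the slow time $\tau=t/N$,
\begin{equation}\label{eq:hier}
\partial_\tau g^N_m+(iNL+\kappa|X|^2)g^N_m=\sqrt N\big(\Ec_{m+1}^*g^N_{m+1}-\Ec_mg^N_{m-1}\big),\qquad g^N_m|_{\tau=0}=\gf\ind_{m=0},
\end{equation}
for $0\le m\le m_0$, with $g^N_{-1}=g^N_{m_0+1}=0$. This is the system of~\cite[Section~2.1]{DLB} with $t_N=N$. In the notation of~\cite[Section~1]{DLB}, we have $g_0^N(\tau)=\sqrt M\,G_0^{N,m_0}(N\tau)$ and $\gf=\sqrt M\,\mathfrak G$. For $\kappa=0$ the evolution is unitary.

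For $\Re z\ge0$, define
\[K(s,v):=\int(q\otimes q)\,\V(q)^2e^{isq\cdot v-s^2|q|^2/2\beta}\,d^*q,\qquad A_z(v):=\int_0^\infty e^{-zs}K(s,v)\,ds.\]
Then $A_0$ is the Landau tensor: for some $c_{\mathcal V}>0$,
\[A_0(v)=\pi\iint(q\otimes q)\V(q)^2\delta(q\cdot(v-w))M(w)\,dw\,d^*q=c_{\mathcal V}\int_{\mathbb S^{d-1}}(\hat q\otimes\hat q)\,e^{-\beta(\hat q\cdot v)^2/2}\,d\hat q.\]
These formulas give
\begin{equation}\label{eq:K}
|\nabla_v^nK(s,v)|\lesssim_n\jp s^{-d-2},\qquad A_0(v)\gtrsim\jp v^{-3}\operatorname{Id}.
\end{equation}
The expected limit is the solution of
\begin{equation}\label{eq:FP}
\partial_\tau g+Pg=0,\qquad g|_{\tau=0}=\gf,\qquad P:=X\cdot(\kappa+A_0)X.
\end{equation}

\subsection{Main result}
We measure the error in the same norm as~\cite{DLB}, and we introduce a rate $\delta_N$:
\[\Err_N(\kappa):=\Big(\int_0^\infty e^{-2\tau}\|g_0^N(\tau)-g(\tau)\|_{L^2}^2\,d\tau\Big)^\frac12,\qquad
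\delta_N^2:=\begin{cases}N^{-(d-1)/3},&d=2,3,\\ N^{-1}\log N,&d=4,\\ N^{-1},&d\ge5.\end{cases}\]

\begin{theor}\label{th:main}
Let $d\ge2$, $m_0\ge1$, $\kappa_0>0$, and let $\gf$ be a Schwartz function.
\begin{enumerate}[\rm(i)]
\item If $d\ge3$, then $\sup_{0\le\kappa\le\kappa_0}\Err_N(\kappa)\to0$ as $N\uparrow\infty$.
\item For all $N\ge2$ and $0\le\kappa\le\kappa_0$,
\[\Err_N(\kappa)\,\lesssim\,\delta_N\,(\kappa+N^{-2/3})^{-1/2}.\]
\item For every fixed $\kappa>0$ and every $\eta>0$,
\[\Err_N(\kappa)\,\lesssim_{\kappa,\eta}\,N^{-\min\{1,\frac{d-1}3\}+\eta}.\]
For $d\ge4$ the exponent is optimal: there is $\gf\in C_c^\infty(\R^d)$ such that $\Err_N(\kappa)\ge N^{-1-\eta}$ for every $\eta>0$ and all large $N$.
\end{enumerate}
\end{theor}

In particular, for $\kappa=0$ and $d\ge5$ the error is $O(N^{-1/6})$. In dimension two, convergence holds as soon as $\kappa\gg N^{-1/3}$. No exponent depends on $m_0$. The proof has three ingredients.
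\begin{enumerate}[---]
\item \emph{A WKB ansatz on trees.} The damping of a correlation by the creation of further particles is included explicitly in its amplitude. It takes over the role of the added diffusion.
\item \emph{Dispersion.} All recollisions are estimated by one weighted Cauchy-Schwarz inequality, without contour deformation.
\item \emph{Absence of trapping.} For $d=3$ and $\kappa=0$, we only obtain a bounded remainder. We show that it is asymptotically orthogonal to the error.
\end{enumerate}

\begin{rem}[Scope and limitations]
The hierarchy remains truncated, and the constants depend on $m_0$. We do not treat the case $d=2$, $\kappa=0$, and we have no rate for $d=3$, $\kappa=0$. For large $\kappa$ and $d\ge28m_0+147$, the rate $N^{-1}$ is stated in~\cite{DLB}. Item~(iii) extends it to all $\kappa>0$ and $d\ge4$, but with the loss $N^\eta$. We do not track the number of derivatives of $\gf$ that are used.
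\end{rem}

\begin{rem}[Related work]
From~\cite{DLB} we borrow the comparison with an ansatz through the energy identity, and the idea that immediate re-annihilations (``hats'') should be resummed into a diffusion. That this diffusion might replace the artificial one is also suggested there. The nonlinear hierarchy truncated at pair correlations, which is the analogue of $m_0=1$, was studied by Vel\'azquez and Winter~\cite{VW,Wi}. Bodineau and Le Bris~\cite{BLB} derived the linear Landau equation without noise for $d\ge4$, in a particle model whose background particles do not interact with each other. They point out the role of the timescale $N^{1/3}$ and the difficulty caused by small relative velocities when $d=3$. Both reappear here. In Section~\ref{sec:trap} we use positive commutators in the manner of Kato~\cite{Ka}, and defect measures~\cite{Ge} in the spirit of Burq's proof of non-trapping resolvent estimates~\cite{Bu}.
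\end{rem}

\section{Strategy of the proof}

\subsection{Laplace reformulation}
Throughout, we set
\[\e:=N^{-1/2},\qquad T:=N^{1/3},\qquad\theta:=\e T=T^{-1/2},\qquad\lambda:=1+i\alpha,\qquad z:=\lambda/N,\]
with $\alpha\in\R$. On $\Hc$, consider
\[(Hf)_m:=(z+iL+\kappa\e^2|X|^2)f_m+\e\Ec_mf_{m-1}-\e\Ec_{m+1}^*f_{m+1},\qquad Q:=1+|k|^2+|v|^2+|X|^2.\]
We identify a function of $v_0$ with an element of $\Hc_0\subset\Hc$.

\begin{lem}\label{lem:wp}
The closure of $H$ from Schwartz functions is invertible, its domain contains that of $Q$, and
\begin{equation}\label{eq:energy}
\Re\jp{f,NHf}=\|f\|^2+\kappa\|Xf\|^2.
\end{equation}
The hierarchy has a unique weak solution in $L^\infty(\R^+;\Hc)$, with $\int_0^\infty e^{-\lambda\tau}g^N(\tau)\,d\tau=(NH)^{-1}\gf$. Moreover, $\lambda(\lambda+P)^{-1}$ is bounded on Schwartz space, uniformly in $\alpha\in\R$ and $\kappa\in[0,\kappa_0]$.
\end{lem}

\begin{proof}
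We use the commutator argument of~\cite{FL}. For Schwartz functions, direct computations give~\eqref{eq:energy}, as well as $\|Hf\|\le C_*\|Qf\|$ and $\Re\jp{Qf,Hf}\ge-C_*\jp{f,Qf}$, with $C_*$ depending on $N,\lambda$. If $f'$ is orthogonal to the range of $H+C_*+1$, the choice $f=Q^{-1}f'$ shows that $f'=0$. Thus $H-z$ is maximal accretive. The same holds for its formal adjoint, which gives uniqueness of weak solutions.

The energy estimate with weight $\jp{\eta v}^n$, for $\eta$ small, shows that $(\lambda+P)^{-1}$ is uniformly bounded on every polynomially weighted $L^2$ space. It commutes with the powers of $P$. By~\eqref{eq:K}, local elliptic estimates for $P$ hold with constants that are polynomial in $v$. Hence $(\lambda+P)^{-1}$ is uniformly bounded on Schwartz space, and so is $\lambda(\lambda+P)^{-1}=1-(\lambda+P)^{-1}P$.
\end{proof}

\subsection{Cascades and the role of dimension three}
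This paragraph is heuristic. Let $\zeta$ be the Fourier variable dual to $v$. Free transport moves $\zeta$ with velocity $k$, and a particle $l$ can be created or annihilated only when $\zeta_l=O(1)$. New particles are created at rate $\e^2|\zeta|^2$, so a correlation of order $m<m_0$ survives for a time of order $T$. The solution should thus be a cascade of creations that ends at order $m_0$, where it escapes freely.

The cascade is disturbed when two particles stay close for a time $T$, which has probability $T^{1-d}$. The energy estimate loses a factor $N/T=T^2$ on this probability, since it does not know that the disturbance escapes in its turn. The resulting squared error $T^{3-d}$ is small for $d\ge4$. For $d=3$, a qualitative proof of escape is enough to conclude.

\subsection*{Notation}
\begin{enumerate}[---]
\item Implicit constants may depend on $d,\beta,m_0,\mathcal V,\kappa_0$ and on Schwartz seminorms of the data. They are independent of $N,\alpha,\kappa$ unless otherwise stated. The letter $n$ denotes an arbitrarily large exponent, which may change from line to line and on which constants may depend.
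\item We use the same letter for $f(k,v)$ and for its transform $\int e^{i\zeta\cdot v}f\,dv$. In the variables $(k,\zeta)$, we have $X=\zeta$ and $iL=k\cdot\nabla_\zeta$.
\item For a set $B$ of particles, we write $k_B:=\sum_{j\in B}k_j$, and similarly $\zeta_B$. We set
\[D_B(k,\zeta):=\inf_{t\ge0}|\zeta_B+tk_B|,\]
and we define the set of \emph{non-incoming} configurations,
\[\Oc_m:=\big\{(k,Y):\ k_B\ne0\text{ and }D_B(k,Y)>0\text{ for all }\varnothing\ne B\subset\{1,\ldots,m\}\big\}.\]
It is open, symmetric, and stable under $(k,Y)\mapsto(k,Y+tk)$ for $t\ge0$.
\end{enumerate}

\section{Construction of an ansatz}
In this section and the next, $h=h(v_0)$ ranges over a bounded subset of Schwartz space. All constructions are linear in $h$.

\subsection{Trees and amplitudes}
We label particles in their order of creation and symmetrize afterwards. Define $J:\Kc_m\to\Hc_m$ by $Jf=(m!)^{-1/2}\sum_\pi f\circ\pi$, the sum running over permutations of $1,\ldots,m$. Then
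\begin{equation}\label{eq:J}
\Ec_mJ=J\sum_{j<m}E_{j,m},\qquad\Ec_m^*J=J\sum_{j,l}E_{j,l}^*.
\end{equation}

A \emph{tree} of size $m$ is a map $p:\{1,\ldots,m\}\to\{0,\ldots,m-1\}$ with $p(l)<l$. We call $p(l)$ the parent of $l$, and we call $l\ge1$ a leaf if it has no child. Let $B_j$ consist of $j$ and all its descendants. The variables $q_l:=k_{B_l}$, $1\le l\le m$, are unimodular coordinates for the momenta. Given \emph{ages} $s_1\ge\ldots\ge s_m\ge0$, we write, with $q_0=0$,
\[k_j=q_j-\sum_{l:\,p(l)=j}q_l,\qquad\xi_j:=s_jq_j-\sum_{l:\,p(l)=j}s_lq_l,\qquad\partial:=\sum_{l=1}^m\partial_{s_l}.\]
Thus $\xi_{B_l}=s_lq_l$, $\sum_j\xi_j=0$, and $\partial\xi=k$. To an amplitude $a(s,q,v)$ we associate
\[I_p[a]:=\int_{s_1\ge\ldots\ge s_m\ge0}e^{-i\xi\cdot v}a\,ds.\]
We denote by $I_p^\circ[a]$ the same integral over the face $s_m=0$, and we set $I_\varnothing[a]=a$ for the tree of size $0$. If $p^-$ is $p$ with particle $m$ removed, then
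\begin{equation}\label{eq:rules}
\begin{gathered}
XI_p[a]=I_p[(\xi+X)a],\qquad iLI_p[a]=I_p[\partial a]+I_p^\circ[a],\\
E_{p(m),m}I_{p^-}[a]=I_p^\circ\big[\sqrt M(v_m)\V(q_m)\,q_m\cdot(\xi_{p(m)}+X_{p(m)})a\big].
\end{gathered}
\end{equation}
Next, let $l$ be a leaf of a tree $p'$, with parent $j$. Let $p=p'\setminus l$ be the tree obtained by removing $l$ and relabeling in increasing order. Then $E_{j,l}^*I_{p'}[a\ind_{s_l\le T}]=I_p[\Ac_la]$, where
\begin{equation}\label{eq:A}
\Ac_la:=\iiint e^{-is_lq_l\cdot(v_l-v_j)}\sqrt M(v_l)\V(q_l)\,q_l\cdot(\xi_j+X_j)a\;dv_l\,d^*q_l\,ds_l.
\end{equation}
Here $\xi$ refers to $p'$, and $s_l$ runs over the values in $[0,T]$ that are compatible with the ordering of ages.

We discard very small momentum transfers by setting $\V_*(q):=\V(q)\ind_{|q|\ge\e}$. Let $K_*,A_*$ be defined as $K,A_0$ with $\V_*$ in place of $\V$. They still satisfy~\eqref{eq:K}. We look for amplitudes with $a_\varnothing=h$ such that, for all trees of size $1\le m\le m_0$,
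\begin{align}
a_p|_{s_m=0}&=-\e\sqrt M(v_m)\V_*(q_m)\,q_m\cdot(\xi_{p(m)}+X_{p(m)})a_{p^-},\label{eq:bc}\\
(\partial+z+\kappa\e^2|\xi+X|^2)a_p&=\e\sum_{(p',l):\,p'\setminus l=p}\Ac_la_{p'}-f_p,\label{eq:amp}
\end{align}
with small errors $f_p$. For $m=m_0$, the right-hand side of~\eqref{eq:amp} is set to zero. All amplitudes will be supported in $\{\min_l|q_l|\ge\e\}$.

\subsection{Solving the amplitude equations}
We introduce the weights
\[\sigma_j:=1+\sum_{l\in B_j\setminus\{0\}}s_l|q_l|,\qquad\sigma:=\sigma_0,\qquad\Phi:=\e^2\sum_ls_l^3|q_l|^2,\qquad W_p:=\frac1\sigma\prod_{l=1}^m\e|q_l|\sigma_{p(l)}.\]
They are nondecreasing in the ages; for $W_p$, recall that $p(1)=0$. They satisfy
\begin{equation}\label{eq:weights}
|\xi_j|\le\sigma_j\le\sigma\simeq\jp\xi,\qquad\sigma\lesssim T\jp q\jp\Phi,\qquad\sigma_j\lesssim\jp{s_j}\jp q\quad(j\ge1),\qquad\partial\Phi\simeq\e^2|\xi|^2.
\end{equation}
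We write $s-t$ for $(s_l-t)_l$, and we note that
\begin{equation}\label{eq:shift}
\jp{\Phi(s)}\lesssim\jp q^2\jp{\Phi(s-t)}\qquad\text{for }0\le t\le\min(s_m,T).
\end{equation}
Since creation stops at order $m_0$, we set $\bar s:=s$ if $m<m_0$ and $\bar s:=s-s_m$ if $m=m_0$. We write $a\prec w$, or $a=O_\prec(w)$, if for all $n$ and all multi-indices $\nu$,
\[|\partial_v^\nu a|\lesssim_{\nu,n}\jp v^{-n}\,\Omega\,w,\qquad\text{where }\ \Omega:=\jp q^{-n}\jp{\Phi(\bar s)}^{-n}.\]
Ages are called \emph{regular} if $m<m_0$ or $s_m\le T$. For regular ages, $\Omega$ absorbs any power of $\jp q\jp{\Phi(s)}$, by~\eqref{eq:shift}. In particular, $\sigma$ may then be replaced by $T$ in upper bounds.

\begin{prop}\label{prop:amp}
There are amplitudes with $a_\varnothing=h$ that satisfy~\eqref{eq:bc}--\eqref{eq:amp}, with $f_p\prec N^{-2}W_p$ and
\begin{equation}\label{eq:ampbd}
a_p\prec W_p(s)\quad\text{if }m<m_0,\qquad a_p\prec e^{-\e^2s_m/2}\,W_p(\bar s)\quad\text{if }m=m_0.
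\end{equation}
Moreover, the amplitude $a_1$ of the tree of size one satisfies
\begin{equation}\label{eq:level0}
\|\e^{-1}\Ac_1a_1+X\cdot A_zXh\|\lesssim N^{-1}.
\end{equation}
\end{prop}

\begin{proof}
Let $\rho:=\e^2\sigma^2+T^{-2}+\theta\jp{s_m}^{-2}$, so that $\e^2\sigma\le\theta\rho$. The proof has four steps.

\medskip\noindent{\bf Step 1:} Damped transport.\\
Define
\[\Gamma_p:=\e^2\sum_{j=0}^m\xi_j\cdot(\kappa+A_*(v_j))\xi_j\quad\text{if }m<m_0,\qquad\Gamma_p:=\kappa\e^2|\xi+X|^2\quad\text{if }m=m_0.\]
Consider sources $F_p\prec\rho W_p$, with $F_p=0$ for $m=m_0$. Let $a=\mathcal S(h,F)$ be the solution of
\[a_\varnothing=h,\qquad(\partial+z+\Gamma_p)a_p=F_p,\]
with boundary condition~\eqref{eq:bc}, constructed by induction on $m$. We claim that it satisfies~\eqref{eq:ampbd}.

On $s_m=0$ we have $W_p=\e|q_m|\sigma_{p(m)}W_{p^-}$, so the boundary value satisfies the bound by induction. Let $m<m_0$, and consider a segment of a characteristic of $\partial$ along which $\Phi$ increases by $\delta\Phi$. By~\eqref{eq:K} and~\eqref{eq:weights},
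\[\big|\partial_v^\nu e^{-\int\Gamma_p}\big|\lesssim\jp{\delta\Phi}^{|\nu|}e^{-c\jp v^{-3}\delta\Phi}\lesssim\jp v^{3(n+|\nu|)}\jp{\delta\Phi}^{-n}.\]
Decay in $\Phi$ is thus propagated, at the cost of velocity weights. Moreover, $\e^2\sigma^2\lesssim\e^2+\partial\Phi$, and $|q_m|\ge\e$ gives $\Phi\ge(s_m/T^2)^3$. Hence $\int\rho\jp\Phi^{-2}\lesssim1$ along every characteristic. As $W_p$ is nondecreasing, Duhamel's formula gives the claim.

For $m=m_0$, the propagator of $\partial+\Gamma_p$ over a time $t$ is a convolution in $v$, whose kernel is bounded in modulus by the heat kernel at time $\kappa\e^2t$. It increases Schwartz seminorms by at most a power of $\jp{\e^2t}$. Since $|e^{-zt}|=e^{-\e^2t}$, the claim follows.

The equation also shows that $(\partial+z)a_p\prec\theta W_p$ for regular ages. By~\eqref{eq:shift}, we deduce for such ages
\begin{equation}\label{eq:slow}
a_p(s)-e^{-zt}a_p(s-t)\prec\theta t\,W_p(s),\qquad0\le t\le\min(s_m,T).
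\end{equation}

\medskip\noindent{\bf Step 2:} Proof that, for $a$ as in Step~1 and $1\le m<m_0$,
\begin{equation}\label{eq:gain}
(\mathcal Ra)_p:=(\Gamma_p-\kappa\e^2|\xi+X|^2)a_p+\e\sum_{p'\setminus l=p}\Ac_la_{p'}\ \prec\ \theta\rho W_p.
\end{equation}
In this step, $\xi,k,\sigma,s_m$ refer to the tree $p$. We denote the age and momentum of the additional leaf by $t$ and $q'$. The terms containing $\kappa$ combine to $O_\prec(\e^2\sigma W_p)$, which is acceptable.

In~\eqref{eq:A}, integration by parts in $v_l$ gains any power of $\jp{tq'}^{-1}$. This absorbs the velocity derivatives of the phase, as well as the first factor in the bound
\[W_{p'}\lesssim\jp{tq'}^{m+1}\e|q'|\sigma W_p.\]
Since $\int|q'|^2\jp{q'}^{-n}\jp{tq'}^{-n}dq'\lesssim\jp t^{-d-2}$, we obtain
\begin{equation}\label{eq:Abd}
\e\Ac_la_{p'}\prec\e^2\sigma^2W_p\int\jp t^{-d-2}dt,
\end{equation}
where the integral runs over the allowed ages. If $l$ is not the youngest particle of $p'$, then $t\ge s_m$. In that case,~\eqref{eq:Abd} gives $O_\prec(\theta^2\jp{s_m}^{-2}W_p)$, which is acceptable.

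It remains to treat $l=m+1$, with an arbitrary parent $j$ and $0\le t\le\min(s_m,T)$. We apply~\eqref{eq:slow} to $a_{p'}$, then~\eqref{eq:bc} at the ages $s-t$, where $\xi_j$ becomes $\xi_j-tk_j$, and then~\eqref{eq:slow} to $a_p$. This gives
\[a_{p'}(s,t)=-\e\sqrt M(v_{m+1})\V_*(q')(q'\cdot\xi_j)\,a_p(s)+O_\prec\big(\e|q'|\jp t\jp{tq'}^{m+1}(\theta\sigma+1)W_p\big).\]
We insert this into~\eqref{eq:A}, where the vertex is $q'\cdot(\xi_j-tq'+X_j)$, and we get
\[\e\Ac_{m+1}a_{p'}=-\e^2\Big(\int_0^{\min(s_m,T)}\xi_j\cdot K_*(t,v_j)\xi_j\,dt\Big)a_p+O_\prec\big(\e^2\sigma(\theta\sigma+1)W_p\big).\]
Extending the integral to $\R^+$ costs $O_\prec(\e^2\sigma^2\jp{\min(s_m,T)}^{-d-1}W_p)$. Both errors are $O_\prec(\theta\rho W_p)$. After summation over $j$, the main terms cancel the contribution of $A_*$ to $\Gamma_pa_p$. This proves~\eqref{eq:gain}.

\medskip\noindent{\bf Step 3:} Iteration.\\
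The family $a=\mathcal S(h,F)$ satisfies~\eqref{eq:amp} with $f=\mathcal Ra-F$. Set $a^{(0)}=\mathcal S(h,0)$ and $a^{(i+1)}=\mathcal S(0,\mathcal Ra^{(i)})$. By Steps~1 and~2, each iteration gains a factor $\theta=N^{-1/6}$. The sum $a=\sum_{i=0}^{11}a^{(i)}$ satisfies~\eqref{eq:ampbd}, and it solves~\eqref{eq:bc}--\eqref{eq:amp} with $f_p=(\mathcal Ra^{(11)})_p\prec N^{-2}W_p$.

\medskip\noindent{\bf Step 4:} Proof of~\eqref{eq:level0}.\\
For the tree of size one, $W_p=\e|q|$ and $\sigma=1+s|q|$. By~\eqref{eq:amp} and~\eqref{eq:Abd}, we have $(\partial+z)a_1\prec\e^3\sigma^2|q|$. For $s\le T$, it follows that
\[a_1(s)=-\e e^{-zs}\sqrt M(v_1)\V_*(q)\,q\cdot Xh+O_\prec(\e^3s\sigma^2|q|).\]
Inserting this into~\eqref{eq:A}, we find in $L^2$
\[\e^{-1}\Ac_1a_1=-X\cdot\Big(\int_0^Te^{-zs}K_*(s,\cdot)\,ds\Big)Xh+O(\e^2).\]
Removing the cutoffs in $s$ and $q$ costs $O(T^{-d-1}+\e^{d+1})=O(N^{-1})$.
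\end{proof}

\subsection{Approximate hierarchy}
With these amplitudes, we set $\psi_m:=\sum_pI_p[a_p]$, where the sum runs over trees of size $m$, and we define the ansatz $\Psi:=J\psi$. Then $\Psi_0=h$, and~\eqref{eq:ampbd} ensures that $\Psi$ is in the domain of $Q$. Combining~\eqref{eq:J}--\eqref{eq:amp}, we obtain
\begin{equation}\label{eq:approx}
NH\Psi=(\lambda+P)h+r^0+r^\sharp+r^\flat,\qquad r^0:=X\cdot(A_z-A_0)Xh,\qquad\|r^0\|\lesssim\min(1,|z|).
\end{equation}
Up to signs and symmetrization, $r^\sharp$ is the sum of the \emph{recollisions}
\begin{equation}\label{eq:recoll}
\sqrt N\,E_{j,l}^*I_p[a_p\ind_{\rm regular}],\qquad\text{where $l$ is not a leaf with parent $j$}.
\end{equation}
They belong to the orders $1,\ldots,m_0-1$. Similarly, $r^\flat$ is the sum of the following terms:
\begin{enumerate}[(a)]
\item the terms $NI_p[f_p]$ and the error in~\eqref{eq:level0};
\item the discarded creations $\sqrt N\,\ind_{|k_m|<\e}E_{j,m}\psi_{m-1}$;
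\item the terms $\sqrt N\,E^*_{p(l),l}I_p[a_p\ind_{\rm regular}\ind_{s_l>T}]$, where $l$ is a leaf;
\item the terms $\sqrt N\,E^*_{j,l}I_p[a_p\ind_{s_m>T}]$, where $m=m_0$ and $j,l$ are arbitrary.
\end{enumerate}

\section{Remainder estimates}

\subsection{A dispersive inequality}
We say that $\gamma\in\{1,\ldots,m\}$ \emph{separates} $j$ and $l$ if $B_\gamma$ contains exactly one of them. For instance, $\max(j,l)$ always does.

\begin{lem}\label{lem:disp}
Let $p$ be a tree and let $a\prec w(s,q)$. Then
\begin{equation}\label{eq:CS1}
|I_p[a](k,\zeta)|^2\lesssim\int\frac{w^2\,\Omega}{\prod_i|q_i|}\jp{\zeta-\xi}^{-n}\,ds.
\end{equation}
If $\gamma$ separates $j$ and $l$, then
\begin{equation}\label{eq:CS2}
|E_{j,l}^*I_p[a](k',\zeta')|^2\lesssim\iint\jp{s_\gamma}^{1-d}\,\frac{\sigma_j^2\,w^2\,\Omega}{\prod_i|q_i|}\jp{\zeta-\xi}^{-n}\,ds\,dk_l,
\end{equation}
where $(k,\zeta)$ is obtained from $(k',\zeta')$ by inserting $(k_l,\zeta_l)=(k_l,0)$ and setting $k_j=k'_j-k_l$.
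\end{lem}

\begin{proof}
As $a$ is Schwartz in $v$, we have $|I_p[a](k,\zeta)|\lesssim\int w\Omega\jp{\zeta-\xi}^{-n}ds$. Since $(\zeta-\xi)_{B_i}=\zeta_{B_i}-s_iq_i$, and since
\begin{equation}\label{eq:line}
\int_\R|q|\jp{y-sq}^{-2}ds\le\pi\qquad\text{for all }y,q\in\R^d,
\end{equation}
we also have $\int\jp{\zeta-\xi}^{-n}\prod_i|q_i|\,ds\lesssim1$. The Cauchy-Schwarz inequality gives~\eqref{eq:CS1}.

The Fourier transform of $\sqrt M$ decays rapidly, so that
\[|E_{j,l}^*I_p[a](k',\zeta')|\lesssim\iint\sigma_jw\,\Omega\jp{\zeta-\xi}^{-n}\,ds\,dk_l.\]
To deduce~\eqref{eq:CS2} in the same way, it suffices to show that
\[\iint\jp{s_\gamma}^{d-1}\jp{q_\gamma}^{-n}\jp{\zeta-\xi}^{-n}\prod_i|q_i|\,ds\,dk_l\lesssim1.\]
We first integrate over $s_i$, $i\ne\gamma$, using~\eqref{eq:line}. As $\gamma$ separates $j$ and $l$, we have $q_\gamma=\pm k_l+\text{const}$ at fixed $k'$. With $y=\zeta_{B_\gamma}$, we are left with
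\[\int_0^\infty\jp s^{d-1}\int|q|\jp q^{-n}\jp{y-sq}^{-n}\,dq\,ds\lesssim1+\int\jp{y-x}^{-n}\int_1^\infty\frac{|x|}{s^2}\jp{x/s}^{-n}\,ds\,dx\lesssim1.\qedhere\]
\end{proof}

We shall apply this lemma together with the following relations, the second of which comes from the definition of $\Phi$:
\begin{equation}\label{eq:count}
\frac{W_p^2}{\prod_i|q_i|}=\frac1{\sigma^2}\prod_{i=1}^m\e^2\sigma_{p(i)}^2|q_i|,\qquad|q_i|\lesssim\jp q\jp{\Phi(\bar s)}\jp{\bar s_i/T}^{-3/2}.
\end{equation}
For regular ages, and up to quantities absorbed by $\Omega$, the $i$-th factor of the product is thus bounded by $T^{-1}\jp{s_i/T}^{-3/2}$. Its integral over $s_i$ is $O(1)$.

\subsection{Size of the ansatz and negligible terms}
For a tree $p$, let $\Delta_p:=1+|\sum_j\zeta_j|+\sum_{l=1}^mD_{B_l}(-k,\zeta)$.

\begin{lem}\label{lem:flat}
We have $\|\jp X\psi_m\|\lesssim1$ for $m<m_0$, and $\|\psi_{m_0}\|\lesssim1$. For trees of size $1\le m<m_0$ and for $S\ge1$,
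\begin{equation}\label{eq:local}
\|\ind_{|\zeta|\le S}\jp\zeta\Delta_p^n\,I_p[a_p]\|\lesssim\e S^{3/2}.
\end{equation}
Moreover,
\begin{equation}\label{eq:flat}
\|\jp X^{-1}r^\flat\|+\|r^\flat_{m_0}\|+(T\log N)^{-1}\|r^\flat\|\lesssim\delta_N^2.
\end{equation}
\end{lem}

\begin{proof}
The first bound follows from~\eqref{eq:CS1} and~\eqref{eq:count}. For $m=m_0$, with $w$ as in~\eqref{eq:ampbd}, we use instead
\begin{equation}\label{eq:top}
\frac{w^2\,\Omega}{\prod_i|q_i|}\lesssim\Omega\,\e^2e^{-\e^2s_m}\prod_{i<m}T^{-1}\jp{\bar s_i/T}^{-3/2},
\end{equation}
and we integrate in the variables $(\bar s_1,\ldots,\bar s_{m-1},s_m)$. For~\eqref{eq:local}, note that $\Delta_p\lesssim\jp{\zeta-\xi}$ and $\ind_{|\zeta|\le S}\lesssim\jp{\zeta-\xi}^4\jp{\sigma/S}^{-4}$. The factor $i=1$ in~\eqref{eq:count} can therefore be replaced by $\e^2S^2|q_1|\jp{s_1q_1/S}^{-2}$, whose integral is $O(\e^2S^3)$.

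We turn to $r^\flat$. The terms~(a) have norm $O(N^{-1})$. The terms~(b), which are the only ones at order $m_0$, have norm
\[\lesssim\sqrt N\,\e^{1+d/2}\|X\psi_{m-1}\|\lesssim N^{-d/4}\lesssim\delta_N^2.\]
For~(c) and~(d) we use~\eqref{eq:CS2}. We take $\gamma=l$ and $t=s_l$ in case~(c), and $\gamma=\max(j,l)$ and $t=s_m$ in case~(d). In both cases, $s_\gamma,s_l\ge t>T$. As $\zeta_l=0$, the integrand contains a factor $\jp{\xi_l}^{-n}$, whose integral over $q_l$ is $O(t^{-d})$. The other ages are integrated by means of~\eqref{eq:count} or~\eqref{eq:top}. There remains a factor $\sigma^2$, which can be replaced either by $\jp{\zeta}^2$ or by $t^2$, and by $T^2$ in case~(c). Each such term $r$ therefore satisfies
\[\|\jp X^{-1}r\|^2\lesssim\int_T^\infty t^{1-2d}dt,\qquad\|r\|^2\lesssim\int_T^\infty(T^2+t^2e^{-\e^2t})\,t^{1-2d}dt.\]
Since $T^{1-d}\lesssim\delta_N^2$, this proves~\eqref{eq:flat}.
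\end{proof}

\subsection{Recollisions}
We now estimate $r^\sharp$, and we show that it mostly avoids incoming configurations.

\begin{lem}\label{lem:sharp}
Let $r=r^\sharp_{m'}$ with $1\le m'<m_0$.
\begin{enumerate}[\rm(i)]
\item We have $\|\jp\zeta^{-1}\jp{\zeta/T}^nr\|\lesssim\delta_N$, and hence $\|r\|\lesssim T\delta_N$. The same bounds hold for $vr$.
\item For $R,S\ge1$ and $\varnothing\ne B\subset\{1,\ldots,m'\}$,
\[\|\ind_{|\zeta_B|\ge S}\ind_{D_B(k,\zeta)\le R}\,\jp\zeta^{-1}\jp{\zeta/T}^nr\|\lesssim\delta_N(R/S)^{\frac{d-1}2}.\]
\item If $d=3$, then for every $\eta>0$ there is $\chi\in C_c(\Oc_{m'})$ with $\limsup_N\|(1-\chi(k,\zeta/T))r\|\le\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to treat a single term~\eqref{eq:recoll}, still denoted by $r$, for a tree of size $m=m'+1\ge2$. The surviving particles keep their labels. The proof has three steps.

\medskip\noindent{\bf Step 1:} A majorant.\\
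We choose $\gamma$ that separates $j$ and $l$, and an index $\gamma_*\ne l$ with $s_{\gamma_*}\le s_\gamma$. We do so in such a way that one of the $m+1$ factors of $\sigma_j\prod_i\sigma_{p(i)}$ is $\lesssim\jp{s_{\gamma_*}}\jp q\jp{\xi_l}$.
\begin{enumerate}[---]
\item If $j\in B_l$, let $\gamma=\gamma_*$ be the child of $l$ with $j\in B_\gamma$. The factor is $\sigma_j\le\sigma_\gamma$.
\item If $j\notin B_l$ and $l$ is not a leaf, let $\gamma=l$ and let $\gamma_*$ be the oldest child of $l$. The factor is $\sigma_{p(\gamma_*)}=\sigma_l$, because $s_lq_l=\xi_l+\sum_{p(i)=l}s_iq_i$.
\item If $l$ is a leaf and $j\ne p(l)$, let $\gamma=\gamma_*=\max(j,p(l))$. The factor is $\sigma_\gamma$, which is either $\sigma_j$ or $\sigma_{p(l)}$.
\end{enumerate}
Up to powers of $\jp q\jp\Phi\jp{\xi_l}$, we deduce from~\eqref{eq:weights} and~\eqref{eq:count} that
\[N\jp{s_\gamma}^{1-d}\frac{\sigma_j^2W_p^2}{\prod_i|q_i|}\,ds\lesssim\sigma^2\,|q_l|\,ds_l\,d\Lambda,\]
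where $\Lambda$ is the following measure on the ages $(s_i)_{i\ne l}$:
\[d\Lambda:=\e^2T\min(\jp{s_{\gamma_*}},T)^2\jp{s_{\gamma_*}}^{1-d}\prod_{i\ne l}\jp{s_i/T}^{-3/2}\frac{ds_i}T.\]
Its total mass is $\lesssim\e^2\int_0^T\jp s^{3-d}ds\simeq\delta_N^2$.

Let $\xi^*$ be obtained from $\xi$ by deleting $\xi_l$ and adding it to $\xi_{p(l)}$. This vector does not depend on $s_l$. In~\eqref{eq:CS2} we have
\[\jp{\xi_l}\jp{\zeta'-\xi^*}\lesssim\jp{\zeta-\xi}^2,\qquad\sigma\lesssim\jp{\zeta'}\jp{\zeta-\xi},\qquad\jp{\zeta'/T}\lesssim\jp q\jp\Phi\jp{\zeta-\xi}.\]
We integrate $|q_l|\jp{\xi_l}^{-2}$ over $s_l$ by~\eqref{eq:line}. For every Borel function $\varphi\ge0$, we obtain
\begin{equation}\label{eq:major}
\int\varphi|r|^2\lesssim\iiint\varphi(k',\zeta')\jp{\zeta'}^2\jp{\zeta'/T}^{-n}\jp{\zeta'-\xi^*}^{-n}\jp q^{-n}\,d\zeta'\,dq\,d\Lambda,
\end{equation}
where $k'=k'(q)$ denotes the momenta after annihilation. This proves~(i). Multiplication by a velocity does not affect any of the bounds used.

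\medskip\noindent{\bf Step 2:} Proof of~(ii).\\
For a nonempty set $B$ of surviving background particles, we can write
\[\xi_B^*=\sum_{i\ne l}c_is_iq_i,\qquad k'_B=\sum_ic_i'q_i.\]
For $i\ne l$, both $c_i$ and $c_i'$ are equal to $\ind_B(i)-\ind_B(p(i))$, where a parent $p(i)=l$ is to be replaced by $p(l)$ in $c_i$ and by $j$ in $c_i'$. Hence $c_ic_i'\ge0$ and $c_{\min B}=1$.

Suppose that $c_i\ne0$, and fix all variables but $q_i$. Then
\[\xi^*_B+tk'_B=(c_is_i+c_i't)q_i+y+ty'\]
for some fixed vectors $y,y'$, and $|c_is_i+c_i't|\ge s_i$ for $t\ge0$. The points $(y+ty')/(c_is_i+c_i't)$ lie on one line. Therefore
\begin{equation}\label{eq:tube}
D_B(k',\xi^*)\le R\quad\Longrightarrow\quad q_i\text{ is within distance $R/s_i$ of a fixed line}.
\end{equation}
We split~\eqref{eq:major} into dyadic regions $\jp q+|\zeta'-\xi^*|\simeq R'$. Those with $R'\gtrsim S$ contribute $O(S^{-n}\delta_N^2)$. In the other regions, $|\zeta'_B|\ge S$ forces $s_i\gtrsim S/R'$ for some $i$ with $c_i\ne0$, and $D_B(k',\zeta')\le R$ forces $D_B(k',\xi^*)\lesssim RR'$. By~\eqref{eq:tube}, the admissible momenta $q$ have measure $\lesssim(R')^C(R/S)^{d-1}$. Summation over $R'$ gives~(ii).

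\medskip\noindent{\bf Step 3:} Proof of~(iii).\\
For $d=3$, we have $T^2d\Lambda\le\prod_{i\ne l}\jp{s_i/T}^{-3/2}ds_i/T$. We rescale the ages by $T$ in~\eqref{eq:major}. For continuous $0\le\chi\le1$, dominated convergence gives
\[\limsup_N\|(1-\chi(k',\zeta'/T))r\|^2\lesssim\iint(1-\chi(k',\xi^*))\jp q^{-n}\,dq\prod_{i\ne l}\jp{s_i}^{-3/2}ds_i.\]
The linear map $q\mapsto k'$ is onto, so $k'_B\ne0$ almost everywhere. By~\eqref{eq:tube} with $R=0$, we also have $D_B(k',\xi^*)>0$ almost everywhere. The right-hand side thus tends to $0$ as $\chi\uparrow\ind_{\Oc_{m'}}$.
\end{proof}

\section{Absence of trapping}\label{sec:trap}
This section is independent of the ansatz. It shows that a state that is almost stationary on the timescale $T$ has no mass on non-incoming configurations at the frequency scale $T$.

\begin{prop}\label{prop:trap}
Let $d\ge2$ and fix $\lambda$. Consider a sequence $N\uparrow\infty$ along which $\kappa\to0$, and elements $u=u^N$ of the domain of $H$ with $\|u\|\lesssim1$ and $T\|Hu\|\to0$. Then, for all $1\le m\le m_0$, $\chi\in C_c(\Oc_m)$ and $\phi\in C_c((\R^d)^{m+1})$,
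\[\|\chi(k,\zeta/T)\,\phi(v)\,u_m\|\to0.\]
\end{prop}

\begin{proof}
Set $Y:=\zeta/T$. Let $\Kc_m'$ be defined as $\Kc_{m+1}$ without the last velocity. On this space, we write $q$ for the last momentum and $k=(k_0,\ldots,k_m)$ for the others. Let $\omega:=\jp{(k,Y)}^{-1}$ on $\Kc_m$ and $\omega:=\jp{(k,q,Y)}^{-1}$ on $\Kc_m'$. We define $\Theta_j$ from $\Kc_m$ to $\Kc_m'$, and $\Pi$ from $\Kc_{m+1}$ to $\Kc_m'$, by
\[\Theta_jf:=|q|^{-1/2}\V(q)\,(q\cdot Y_j)f(k+q\mathbf e_j),\qquad\Theta:=\sum_{j=0}^m\Theta_j,\qquad\Pi f:=|q|^{1/2}\int\sqrt M(v_{m+1})f\,dv_{m+1},\]
where $k+q\mathbf e_j$ means that $q$ is added to $k_j$. Then $\sum_jE_{j,m+1}=T\,\Pi^*\Theta$. For each real $a$, the operators $\omega^a\Theta_j\omega^{1-a}$ are bounded uniformly in $N$. In addition,
\begin{equation}\label{eq:Pi}
|\Pi f|^2\lesssim\int|q|\jp{\zeta_{m+1}}^{-n}|f|^2\,d\zeta_{m+1}.
\end{equation}
The assumptions on $u$ give
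\begin{equation}\label{eq:resc}
k\cdot\nabla_Yu_m=TiLu_m=b_m-T\e\,\Ec_mu_{m-1}+o_m,\qquad\|\omega^2o_m\|\to0,
\end{equation}
where
\[b_m:=\Theta^*w_m,\qquad w_m:=\sqrt{(m+1)T}\,\Pi u_{m+1},\qquad o_m:=T(Hu)_m-(Tz+\kappa|Y|^2)u_m,\]
with $w_{m_0}=0$. The proof has six steps.

\medskip\noindent{\bf Step 1:} Proof that $\omega w_m$ and $\omega^2b_m$ are bounded.\\
For $m\ge1$, let $F_m:=T^{1/2}\||k_m|^{1/2}\jp{\zeta_m}^{-1}\omega u_m\|$, which is finite. By~\eqref{eq:Pi}, we have $\|\omega^2b_m\|\lesssim\|\omega w_m\|\lesssim F_{m+1}$. We test~\eqref{eq:resc} with $\omega^2\arctan(\hat k_m\cdot\zeta_m)u_m$, where $\hat k_m=k_m/|k_m|$, and take the real part. Note that
\[k\cdot\nabla_Y\arctan(\hat k_m\cdot\zeta_m)\ge T|k_m|\jp{\zeta_m}^{-2},\qquad|k\cdot\nabla_Y\omega^2|\lesssim1.\]
By~\eqref{eq:Pi} and the symmetry of $u_m$, the creation term contributes $O(F_m\|\omega\Theta u_{m-1}\|)=O(F_m)$. Hence $F_m^2\lesssim1+F_m+F_{m+1}$. Since $F_{m_0+1}=0$, all the $F_m$ are bounded.

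\medskip\noindent{\bf Step 2:} Limiting objects.\\
It suffices to prove the convergence along an arbitrary free ultrafilter. From now on, all limits are taken along it. For $\Kc=\Kc_m$ or $\Kc_m'$, the bounded sequences in $\Kc$, modulo those that tend to zero, form a Hilbert space. For $\chi,\phi\in C_0$, the commutator $[\chi(k,Y),\phi(v)]$ tends to zero in norm. The products $\chi\phi$ therefore generate a representation of the commutative algebra of $C_0$ functions of $(k,Y,v)$, with $q$ included among the momenta in the case of $\Kc'_m$.

Let $\overline\Kc$ be the closed span of the ranges of these operators, and let $\bar f$ be the projection on $\overline\Kc$ of a bounded sequence $f$. By the spectral theorem, Borel functions of $(k,Y,v)$ act on $\overline\Kc$. Each $f\in\overline\Kc$ has a finite spectral measure $\mu_f$, which is a semiclassical defect measure. For $w_m$ and $b_m$, the limits $\bar w_m$ and $\bar b_m$ are defined after multiplication by the weights of Step~1.

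With these weights understood, $\Theta_j$ and $\Theta_j^*$ map the spaces $\overline\Kc$ into each other, since $\V$ decays rapidly. They thus commute with the projection. We have
\begin{equation}\label{eq:push}
\|\varphi\,\Theta_jf\|^2=\iint|\varphi(k-q\mathbf e_j,q,Y,v)|^2\,|q|^{-1}\V(q)^2(q\cdot Y_j)^2\,d^*q\,d\mu_f.
\end{equation}
This is a direct computation for $\varphi=\chi\phi$, and it extends to Borel functions as an identity between measures. Moreover,~\eqref{eq:resc} and Step~1 give $\omega^2Lu_m\to0$, so that
\begin{equation}\label{eq:shell}
k\cdot v=0\qquad\mu_{\bar u_m}\text{-almost everywhere}.
\end{equation}
We shall prove, by descending induction on $1\le m\le m_0$, that
\begin{equation}\label{eq:ind}
\ind_{\Oc_m}\bar u_m=0\qquad\text{and}\qquad\ind_{\Oc_m}\bar b_m=0.
\end{equation}

Let $\Oc'$ be the open set of all $(k,q,Y)$ with $q\ne0$ for which the conditions defining $\Oc_{m+1}$ hold for every $B\ne\{m+1\}$, with $k_{m+1}=q$ and $Y_{m+1}=0$. The free flow maps such a configuration into $\Oc_{m+1}$ at every positive time.

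If $(k,Y)\notin\Oc_m$ because of a set $B$, then $(k-q\mathbf e_j,q,Y)\notin\Oc'$ for all $q$: use $B\cup\{m+1\}$ if $j\in B$, and $B$ otherwise. If $(k,Y)\in\Oc_m$, then $(k-q\mathbf e_j,q,Y)\in\Oc'$ unless $q=0$ or some $k_B\pm q$ lies on the half-line $-[0,\infty)Y_B$. As $d\ge2$, this excludes a null set of momenta $q$. By~\eqref{eq:push}, we conclude that
\begin{equation}\label{eq:inter}
\ind_{\Oc'}\Theta=\Theta\ind_{\Oc_m}.
\end{equation}

\medskip\noindent{\bf Step 3:} Proof that, if $m<m_0$ and~\eqref{eq:ind} holds at order $m+1$, then
\begin{equation}\label{eq:closure}
\ind_{\Oc'}\bar w_m=\cf\,\Theta\ind_{\Oc_m}\bar u_m,\qquad\cf:=\int_0^\infty e^{itL'/|q|-t^2/2\beta}\,dt,\qquad L':=\sum_{j=0}^mk_j\cdot v_j.
\end{equation}
We apply the identity $f=\int_0^Te^{itL}(\frac1Tf-(1-\frac tT)iLf)\,dt$ to $f=u_{m+1}$. By~\eqref{eq:resc}, it gives
\begin{multline*}
w_m=\sqrt{\frac{m+1}T}\int_0^T\Pi e^{itL}\Big(u_{m+1}-\big(1-\tfrac tT\big)(b_{m+1}+o_{m+1})\Big)dt\\
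+\frac1T\sum_{j,l}\int_0^T\big(1-\tfrac tT\big)\Pi e^{itL}E_{j,l}u_m\,dt.
\end{multline*}
We multiply by $\phi(v)\chi(k,q,Y)$, with $\chi\in C_c(\Oc')$ and $\phi\in C_c$. Recall that $e^{itL}f(\zeta)=f(\zeta+tk)$.

In the second line, the terms with $l\le m$ contain a Gaussian in $\zeta_l+tk_l$. On the support of $\chi$, this vector has norm at least $TD_{\{l\}}(k,Y)\gtrsim_\chi T$. These terms therefore tend to zero. The terms with $l=m+1$ add up to
\[\int_0^T\big(1-\tfrac tT\big)\Pi e^{itL}\Pi^*dt\;\Theta u_m,\qquad\text{where }\ \Pi e^{itL}\Pi^*=|q|e^{itL'-t^2|q|^2/2\beta}.\]
As $q$ stays away from $0$ on the support of $\chi$, their limit is $\cf\,\Theta\bar u_m$.

By~\eqref{eq:inter}, it remains to show that, for each $f\in\{u_{m+1},b_{m+1},o_{m+1}\}$,
\begin{equation}\label{eq:out}
T^{-1/2}\int_0^T\|\phi\chi\,\Pi e^{itL}f\|\,dt\to0.
\end{equation}
We know that $\omega^2f$ is bounded and that $\ind_{\Oc_{m+1}}\bar f=0$. Let $I\subset[0,1]$ be a compact interval. Let $\tilde\chi\in C_c$ equal $1$ near the image of $\operatorname{supp}\chi\times\{Y_{m+1}=0\}$ under the free flow at times in $I$. For $t\in TI$, the contribution of $(1-\tilde\chi)f$ only involves $|\zeta_{m+1}|\gtrsim T$ in~\eqref{eq:Pi}, so it is negligible.

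Next,~\eqref{eq:Pi} and~\eqref{eq:line} give the smoothing estimate $\int_\R\|\Pi e^{itL}f'\|^2dt\lesssim\|f'\|^2$. It remains valid if $\sqrt M$ is replaced by $M^{1/4}$ in $\Pi$. The function $\phi$ commutes with $\Pi e^{itL}$, and asymptotically with $\chi$. The contribution of $TI$ to~\eqref{eq:out} is thus
\[\lesssim_\chi|I|^{1/2}\,\|\phi\,M^{1/4}(v_{m+1})\,\tilde\chi f\|+o(1).\]
For $I=[0,\eta]$ this is $O(\sqrt\eta)+o(1)$. For $I=[\eta,1]$ we can take $\tilde\chi\in C_c(\Oc_{m+1})$, and it is $o(1)$. Letting $\eta\downarrow0$ proves~\eqref{eq:out}.

\medskip\noindent{\bf Step 4:} A flux inequality.\\
Assume that $m=m_0$ or that~\eqref{eq:closure} holds. Fix a real $\phi\in C_c^\infty$ and set $f:=\phi(v)\ind_{\Oc_m}\bar u_m$. We claim that, for every real $\chi(k,Y)\in C_c^1$,
\begin{equation}\label{eq:flux}
\ind_{m<m_0}\Re\jp{\Theta\chi^2f,\cf\,\Theta f}\le-\frac12\int k\cdot\nabla_Y(\chi^2)\,d\mu_f.
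\end{equation}
First let $\chi\in C_c^1(\Oc_m)$. We apply $\phi(v)$, which commutes with $L$, to~\eqref{eq:resc}, and we test with $\chi^2\phi u_m$. The creation term tends to zero, since $|\zeta_l|\gtrsim_\chi T$ on the support of $\chi$ for all $l\ge1$. In the limit,~\eqref{eq:inter} and~\eqref{eq:closure} give~\eqref{eq:flux} with equality.

For general $\chi$, we apply this to $\chi\chi_\eta$, where
\[\chi_\eta:=\prod_B\vartheta(|k_B|/\eta)\,\vartheta(D_B(k,Y)/\eta).\]
Here $\vartheta$ is smooth and nondecreasing, vanishes near $0$, and equals $1$ on $[1,\infty)$. The function $\chi_\eta$ is $C^1$, because $D_B^2=|Y_B|^2-\min(0,\hat k_B\cdot Y_B)^2$. It satisfies $k\cdot\nabla_Y\chi_\eta\ge0$, so the term containing this derivative can be dropped. Since $\chi_\eta f\to f$ as $\eta\downarrow0$, the claim follows.

\medskip\noindent{\bf Step 5:} Proof of~\eqref{eq:ind} for $m=m_0$.\\
Let $\chi^R:=\chi^1((k,Y)/R)$, where $\chi^1\in C_c^\infty$ equals $1$ on the unit ball. Then $k\cdot\nabla_Y\chi^R$ is bounded uniformly in $R$ and tends to zero pointwise. We take $\chi^2=(\chi^R)^2(2+\arctan(k\cdot Y))$ in~\eqref{eq:flux} and let $R\uparrow\infty$. This gives
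\[\int\frac{|k|^2}{1+(k\cdot Y)^2}\,d\mu_f=0.\]
As $k\ne0$ on $\Oc_m$, we get $f=0$. Since $\phi$ is arbitrary and $b_{m_0}=0$, this proves~\eqref{eq:ind}.

\medskip\noindent{\bf Step 6:} Proof of~\eqref{eq:ind} for $m<m_0$, given~\eqref{eq:closure}.\\
We have $|\cf|\lesssim1$ and $\Re\cf=\sqrt{\pi\beta/2}\,e^{-\beta L'^2/2|q|^2}$. By~\eqref{eq:push} and~\eqref{eq:shell}, the spectral measure of $\Theta_jf$ is carried by $\{L'=-q\cdot v_j,\ v\in\operatorname{supp}\phi\}$. On these sets, $\Re\cf\ge c_\phi>0$.

We write $\Theta_j(\chi^R)^2=(\chi^R+d_j)^2\Theta_j$, with $d_j:=\chi^R(k+q\mathbf e_j,Y)-\chi^R(k,Y)$. The function $\omega^{-1}d_j$ is $O(\jp q^2)$ uniformly in $R\ge1$, and it tends to zero pointwise as $R\uparrow\infty$. By~\eqref{eq:push} and dominated convergence,
\[\|d_j\Theta_jf\|+\|\omega^{-1}d_j^2\Theta_jf\|\to0.\]
Since $\|\omega\Theta f\|<\infty$, inequality~\eqref{eq:flux} with $\chi=\chi^R$ yields
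\[c_\phi\|\chi^R\Theta f\|^2\le o(1)\|\chi^R\Theta f\|+o(1)\qquad\text{as }R\uparrow\infty.\]
Hence $\Theta f=0$.

It remains to deduce that $f=0$. Functions of $Y$ commute with $\Theta$, so we may assume that $Y$ is bounded on the support of $\mu_f$. As $\V$ is analytic and nonzero, $Z_R^2:=\frac1d\int_{|q|>R}|q|\V(q)^2d^*q$ is positive for all $R$. Let $\Theta_j^R:=Z_R^{-1}\ind_{|q|>R}\Theta_j$. By~\eqref{eq:push} and radial symmetry, $\|\Theta_j^Rf'\|=\||Y_j|f'\|$ for all $f'$.

Set $f_R:=\ind_{|k|<R/2}f$. The vector $\Theta_j^Rf_R$ is carried by the set where $k_j$ is the only one of $k_0,\ldots,k_m$ with norm larger than $R/2$. These vectors are therefore mutually orthogonal, and
\[\||Y|f_R\|=\Big\|\sum_j\Theta_j^Rf_R\Big\|=\Big\|\sum_j\Theta_j^R(f_R-f)\Big\|\lesssim\||Y|(f_R-f)\|\to0.\]
As $Y\ne0$ on $\Oc_m$, we get $f=0$, and thus $\ind_{\Oc_m}\bar u_m=0$. Finally,~\eqref{eq:inter} and~\eqref{eq:closure} give $\ind_{\Oc_m}\bar b_m=\Theta^*\ind_{\Oc'}\bar w_m=0$. This completes the induction.
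\end{proof}

\section{Error analysis}
We now take $h:=(\lambda+P)^{-1}\gf$. By Lemma~\ref{lem:wp} and linearity, all the bounds on the ansatz and its remainders hold with an additional factor $|\lambda|^{-1}$. Set
\[u:=(NH)^{-1}\gf,\qquad\ef:=u-\Psi,\qquad r:=r^0+r^\sharp+r^\flat.\]
By~\eqref{eq:approx},~\eqref{eq:energy} and Plancherel's theorem,
\begin{equation}\label{eq:err}
NH\ef=-r,\qquad\|\ef\|^2+\kappa\|X\ef\|^2\le|\jp{\ef,r}|,\qquad\Err_N(\kappa)^2=\int_\R\|\ef_0\|^2\,\frac{d\alpha}{2\pi}.
\end{equation}

\subsection{Proof of Theorem~\ref{th:main}(ii)}
By Lemmas~\ref{lem:flat} and~\ref{lem:sharp},
\[\|\jp X^{-1}(r^\sharp+r^\flat)\|+T^{-1}\|r^\sharp+r^\flat\|\lesssim\delta_N|\lambda|^{-1},\qquad\|r^0\|\lesssim\min(|\lambda|^{-1},N^{-1}).\]
Using either of the two bounds on $r^\sharp+r^\flat$ in~\eqref{eq:err}, we get
\begin{equation}\label{eq:first}
\|\ef\|+\sqrt\kappa\|X\ef\|\lesssim\delta_N|\lambda|^{-1}\min(T,\kappa^{-1/2})+\min(|\lambda|^{-1},N^{-1}).
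\end{equation}
The last term has norm $O(N^{-1/2})=O(\delta_N)$ in $L^2(d\alpha)$, and the conclusion follows.\qed

\subsection{Proof of Theorem~\ref{th:main}(i)}
Suppose that $\Err_N(\kappa_N)\ge c>0$ along a sequence $N\uparrow\infty$. By~(ii), this forces $d=3$ and $\kappa_N\to0$. Then $T\delta_N=1$, so that $\|\ef\|+\|r\|\lesssim|\lambda|^{-1}$.

Fix $\lambda$. We have $T\|H\ef\|=TN^{-1}\|r\|\to0$, so Proposition~\ref{prop:trap} applies to $\ef$. For $1\le m<m_0$, $\chi\in C_c(\Oc_m)$ and a velocity cutoff $0\le\phi\le1$, it gives
\[\limsup_N|\jp{\ef_m,r^\sharp_m}|\lesssim\limsup_N\Big(\|(1-\phi(v))r^\sharp_m\|+\|(1-\chi(k,\zeta/T))r^\sharp_m\|\Big).\]
By Lemma~\ref{lem:sharp}(i) and~(iii), the right-hand side can be made arbitrarily small. Since also $\|r^0\|+\|r^\flat\|\to0$, we deduce from~\eqref{eq:err} that $\|\ef\|\to0$. Dominated convergence in $\alpha$ gives $\Err_N(\kappa_N)\to0$, a contradiction.\qed

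\subsection{Proof of Theorem~\ref{th:main}(iii)}
Constants may now depend on $\kappa>0$. We square the rate by duality, and then return to the $L^2$ norm by interpolation.

\medskip\noindent{\bf Step 1:} Weak estimate.\\
The reflection $k\mapsto-k$ changes the signs of $L$ and $\Ec$. It therefore conjugates $H^*$ to the operator $H$ with parameter $\bar\lambda$. Given a Schwartz function $\phi(v_0)$, let $\Psi'$ be the reflection of the ansatz built from $h':=(\bar\lambda+P)^{-1}\phi$ with parameter $\bar\lambda$. Then $NH^*\Psi'=\phi+r'$, where $r'$ obeys the same norm bounds as $r$. Hence
\[\jp{\phi,\ef_0}=-\jp{h',r^0}-\jp{\Psi',r^\sharp}-\jp{\Psi',r^\flat}-\jp{r',\ef}.\]
By~\eqref{eq:first} and Lemma~\ref{lem:flat}, the last two terms are $O(\delta_N^2|\lambda|^{-2}+\min(|\lambda|^{-2},N^{-2}))$.

For $\jp{\Psi',r^\sharp}$, consider the contribution to $\Psi'$ of one tree $p$, of size $1\le m<m_0$. After reflection, the weight in~\eqref{eq:local} becomes
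\[\Delta_p'=1+\Big|\sum_j\zeta_j\Big|+\sum_lD_{B_l}(k,\zeta).\]
We decompose dyadically according to $\jp\zeta\simeq S$ and $\Delta'_p\simeq R$. The vector $\zeta$ is determined by $\sum_j\zeta_j$ and the $\zeta_{B_l}$. Hence either $R\gtrsim S$, or $|\zeta_{B_l}|\gtrsim S$ for some $l$. Combining~\eqref{eq:local} with Lemma~\ref{lem:sharp}(i) and~(ii), we get
\[|\lambda|^2|\jp{\Psi',r^\sharp}|\lesssim\sum_{R,S}\e S^{\frac32}R^{-n}\,\delta_N(R/S)^{\frac{d-1}2}\jp{S/T}^{-n}\lesssim\delta_N^2\log N.\]
We have shown that
\begin{equation}\label{eq:weak}
\jp{\phi,\ef_0}=-\jp{Xh',(A_z-A_0)Xh}+O\big(|\lambda|^{-2}\delta_N^2\log N+\min(|\lambda|^{-2},N^{-2})\big).
\end{equation}
The first term is $O(N^{-1}|\lambda|^{-1})$. The constants involve finitely many Schwartz seminorms of $\phi$. For some fixed $n_0$, we therefore have
\begin{equation}\label{eq:neg}
\|Q^{-n_0}\ef_0\|\lesssim|\lambda|^{-1}\delta_N^2\log N.
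\end{equation}

\medskip\noindent{\bf Step 2:} Proof that $\|Q^nu_0\|\lesssim_n1$ for all $n$.\\
Let $\Xc\subset\Hc$ be the Hilbert space with norm
\[\|f\|_\Xc^2:=\|\jp Xf\|^2+N\sum_{m=1}^{m_0}\||k_m|^{1/2}\jp{\zeta_m}^{-1}f_m\|^2.\]
As in~\eqref{eq:Pi}, we have
\begin{equation}\label{eq:vertex}
\sqrt N\,|\jp{f'_m,\Ec_mf_{m-1}}|\lesssim\|\sqrt M\|_{H^1}\|f'\|_\Xc\|Xf\|.
\end{equation}
We test $NHf$ with $(\sum_{l=1}^m\arctan(\hat k_l\cdot\zeta_l)f_m)_m$ and take the real part. By~\eqref{eq:vertex}, this gives
\[\|f\|_\Xc^2\lesssim\|f\|_\Xc\big(\|\jp Xf\|+\|NHf\|_{\Xc^*}\big).\]
By~\eqref{eq:energy}, we also have $\|\jp Xf\|^2\lesssim\|f\|_\Xc\|NHf\|_{\Xc^*}$. Thus $(NH)^{-1}$ extends to a map $\Xc^*\to\Xc$ that is bounded uniformly in $N$ and $\alpha$.

For $y=(y_1,y_2)\in\R^{2d}$, let $U_y$ translate all velocities by $y_2$ and then multiply by $e^{iy_1\cdot v_0}$. This operator preserves $\Xc$. It commutes with $L$, because $\sum_jk_j=0$. Hence $H_y:=U_yHU_y^{-1}$ is obtained from $H$ by translating $X_0$ by $y_1$ and $\sqrt M$ by $y_2$. By~\eqref{eq:vertex}, the map $y\mapsto N(H_y-H)$ is smooth with values in $\mathcal L(\Xc,\Xc^*)$, locally uniformly in $y$ and uniformly in $N,\alpha$. For small $y$, the identity
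\[U_yu=\big(1+(NH)^{-1}N(H_y-H)\big)^{-1}(NH)^{-1}U_y\gf\]
then shows that $y\mapsto U_yu$ is smooth, with uniform bounds. Its derivatives at $y=0$ control all moments and derivatives of $u_0$, which proves the claim.

\medskip\noindent{\bf Step 3:} Conclusion.\\
Step~2 and Lemma~\ref{lem:wp} give $\|Q^n\ef_0\|\lesssim_n1$. By interpolation with~\eqref{eq:neg}, for every $0<\eta<\frac12$,
\[\|\ef_0\|\lesssim_\eta\big(|\lambda|^{-1}\delta_N^2\log N\big)^{1-\eta}.\]
This is square integrable in $\alpha$, and the upper bound in~(iii) follows.

For the lower bound, let $d\ge4$ and $A':=\int_0^\infty sK(s,\cdot)\,ds$. This matrix field is continuous, and $A'(0)$ is positive definite. Any nonzero $\gf\in C_c^\infty$ supported close enough to the origin thus satisfies $c_\gf:=\jp{X\gf,A'X\gf}>0$. Take $\phi=\gf$ and $N^\eta\le\alpha\le2N^\eta$, with $0<\eta<\frac12$. By~\eqref{eq:K}, we have $A_z-A_0=-zA'+O(|z|^2)$. Moreover, $\lambda h$ and $\bar\lambda h'$ tend to $\gf$ in Schwartz space. Then~\eqref{eq:weak} gives
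\[\jp{\gf,\ef_0}=(N\lambda)^{-1}(c_\gf+o(1)),\]
uniformly in this range of $\alpha$. By~\eqref{eq:err}, we obtain $\Err_N(\kappa)\gtrsim N^{-1-\eta/2}$ for large $N$.\qed

\end{document}
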